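\documentclass[11pt]{amsart}
\usepackage{palatino, mathpazo}
\usepackage{amsfonts, amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{F}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hpsi}{\hat\psi}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title[Simple flops by localization]
{A localization proof of the invariance of\\
Gromov--Witten theory under a simple flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

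\begin{abstract}
Iwao, Lee, Lin and Wang proved that a simple flop preserves the ancestor
potential in all genera, up to analytic continuation. We deduce their theorem
from virtual localization on one auxiliary space, in which the two sides of
the flop correspond to the two roots of a quadratic equation. The proof uses
no degeneration formula, no mirror theorem and no classification of semisimple
theories, and it does not assume the genus zero case.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Statement of the main results}

Consider a flopping contraction $\rho: X \to \bar X$ of a complex projective
manifold which collapses a single $Z \cong \PP^r$, $r \ge 1$, with normal
bundle $\mathscr{O}(-1)^{\oplus(r+1)}$, to a point $o$. Let
$f: X \dashrightarrow X'$ be its flop, let $\rho': X' \to \bar X$ be the
contraction of $Z' \cong \PP^r$, and let $\ell$, $\ell'$ be the classes of
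lines in $Z$, $Z'$. The closure of the graph of $f$ defines a map
$\T: H^*(X) \to H^*(X')$. It is an isometry for the Poincar\'e pairing, its
inverse is the transposed correspondence, and $\T\ell = -\ell'$
\cite[\S2]{LLW}.

We say that Novikov series $\sum N_\beta q^\beta$ on $X$ and
$\sum N'_{\beta'} q^{\beta'}$ on $X'$ \emph{match} if, for every
$\beta \in H_2(X,\ZZ)$, the two series
\[
 \sum_{d \in \ZZ} N_{\beta + d\ell}\,(q^\ell)^d
 \qquad\text{and}\qquad
 \sum_{d \in \ZZ} N'_{\T(\beta + d\ell)}\,(q^\ell)^d
\]
are the expansions at $0$ and at $\infty$ of one rational function of
$q^\ell$ whose poles lie in $\{0, \pm1, \infty\}$. Put
$q^\ell = e^{2\pi i(\omega.\ell)}$. The first series then converges when
$\operatorname{Im}\omega$ lies in the K\"ahler cone $\mathcal{K}_X$, the
second converges when it lies in $\T^{-1}\mathcal{K}_{X'}$, and each is the
analytic continuation of the other.

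We give a new proof of the two main theorems of \cite{ILLW}, in the following
form. As in that paper, the variables other than $q^\ell$ are formal. The
definitions are recalled in Section~\ref{s:1}.

\begin{theorem} \label{t:main}
The total ancestor potentials $\mathscr{A}_X(\bar t, s)$ and
$\mathscr{A}_{X'}(\T\bar t, \T s)$ match, coefficient by coefficient in
$\hbar$, $\bar t$ and $s$. In particular they are analytic in $q^\ell$ and
$q^{\ell'}$ respectively, and $\T$ identifies them after analytic continuation
over $H^{1,1}_{\mathbb{R}}(X) + i(\mathcal{K}_X \cup \T^{-1}\mathcal{K}_{X'})$.
\end{theorem}

Descendents are allowed on classes which do not meet $Z$. These are the mixed
invariants of \emph{$f$-special type} of \cite{ILLW}.

\begin{theorem} \label{t:main-2}
Let $m \le n$ and $2g + m \ge 3$, and let $\bar\psi_1,\dots,\bar\psi_m$ be
pulled back from $\Mbar_{g,m}$. Let $\alpha_1,\dots,\alpha_n \in H^*(X)$, and
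suppose that $\alpha_i.Z = 0$ whenever $k_i \ge 1$. Then
\[
 \sum_\beta q^\beta \int_{[\Mbar_{g,n}(X,\beta)]^{\rm vir}}
 \prod_{i=1}^m \psi_i^{k_i}\bar\psi_i^{l_i} \prod_{i=1}^n \ev_i^*\alpha_i
\]
matches the corresponding series on $X'$ with insertions $\T\alpha_i$.
\end{theorem}

\subsection{Outline of the contents}

In Section~\ref{s:1} we pull back cotangent classes from the space of stable
maps to $\bar X$. Both theorems will follow from one statement about these
classes, Theorem~\ref{t:key}.

Section~\ref{s:2} constructs a space $W \to \bar X$ with a $\CC^*$-action whose
fixed components are $X$, $X'$ and a point. Its anticanonical class is ample
over $\bar X$. So the sums over extremal curves, which are infinite on $X$,
are finite on $W$. They are Laurent polynomials in the equivariant parameter
$\lambda$ and two Novikov variables $A$, $A'$.

In Section~\ref{s:3} localization writes these polynomials as sums over
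graphs. In Section~\ref{s:4} we use the smallness of $\rho$ to show that the
graphs with all vertices on $X$ add up to the generating function of $X$, times
an elementary factor. The variable of that function is $A/\xi$, where $\xi$ is
a root of $\xi(\xi - \lambda) = AA'$. The other root belongs to $X'$.
Exchanging the two roots, in Section~\ref{s:5}, gives the analytic
continuation.

From Gromov--Witten theory we use the virtual localization formula \cite{GP},
the splitting, string, dilaton and divisor equations, and the standard
relations \eqref{e:KM} and \eqref{e:LP} between cotangent classes.

\subsection{Some remarks on earlier work}

Flops of threefolds were treated by Li and Ruan \cite{LR}, and simple flops in
genus zero by Lee, Lin and Wang \cite{LLW}. The proof in \cite{ILLW}
degenerates $X$ to a toric local model and passes from relative to absolute
invariants by an induction. On the local model it combines the genus zero
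theorem, which rests on the toric mirror theorem and a reconstruction argument,
with Givental's formula for semisimple theories \cite{Gi, Te}. None of these
steps occurs below. Later work includes ordinary flops in genus zero
\cite{LLQW}, the descendent correspondence for simple flops \cite{CT}, and an
extension of the method of \cite{ILLW} to certain singular toric flops
\cite{CCL}. We know of no essentially different earlier proof of
Theorem~\ref{t:main}.

Several ideas in our argument are borrowed. The space $W$ is a master space in
the sense of Thaddeus, built from Reid's description of a flip as a variation
of quotients \cite{Th}. Master spaces are used to compare quantum cohomology
across a wall by Gonz\'alez and Woodward \cite{GW}, Iritani \cite{Ir}, and Gu,
Yu and Yu \cite{GYY}. Chang, Guo and Li \cite{CGL} use one as a source of
polynomiality in higher genus. Section~\ref{s:3} is a version of Givental's
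localization argument \cite{Gi}, extended to non-isolated fixed loci by Coates,
Givental and Tseng \cite{CGT}; we prove the form that we need. The closest work
in method is the preprint \cite{OA}. It combines ancestor localization,
polynomiality in a fibre variable and the monodromy of spectral blocks to carry
Virasoro constraints from one fixed component of a projective bundle to the
other. What we add is the use of ancestors over $\bar X$, and the observation
that for a small contraction the blocks are then, up to an explicit factor, the
untwisted theories of $X$ and $X'$ (Proposition~\ref{p:block}).

\section{Descendents and ancestors} \label{s:1}

Cohomology has rational coefficients, and \emph{degree} means half the real
degree. All operators below are even, and we suppress the signs due to odd
classes. We write $\{T_\mu\}$, $\{T^\mu\}$ for dual bases. If
$a(z) = \sum \alpha_k z^k$, the insertion $a(\psi)$ at the $i$-th marking means
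$\sum \psi_i^k \ev_i^*\alpha_k$.

\subsection{Three kinds of cotangent classes}

Let $V$ be a smooth projective target with a morphism to $\bar X$. The
cotangent classes $\psi_i$ on $\Mbar_{g,n+l}(V,\beta)$ are the
\emph{descendents}. For $2g + n \ge 3$ the \emph{ancestors}
$\bar\psi_1,\dots,\bar\psi_n$ are pulled back from $\Mbar_{g,n}$. The total
ancestor potential is
\[
 \mathscr{A}_X(\bar t, s) = \exp \sum_{2g+n \ge 3}\ \sum_{l,\beta}
 \frac{\hbar^{g-1} q^\beta}{n!\,l!}
 \langle \bar t(\bar\psi)^n, s^l \rangle^X_{g,\beta},
 \qquad \bar t \in H^*(X)[z],\quad s \in H^*(X).
\]

Let $b \in H_2(\bar X,\ZZ)$ be the image of $\beta$. We call $\beta$
\emph{vertical} if $b = 0$, and we call $(g,n,b)$ \emph{stable} if $b \ne 0$ or
$2g + n \ge 3$. In the stable case we can forget the last $l$ markings, project
to $\bar X$ and stabilize. This gives a morphism
\[
 \Mbar_{g,n+l}(V,\beta) \longrightarrow \Mbar_{g,n}(\bar X, b).
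\]
The pull-backs $\hpsi_1,\dots,\hpsi_n$ of the cotangent classes are the
\emph{ancestors over $\bar X$}. They are nilpotent, of order bounded in terms
of $(g,n,b)$. No virtual class on $\Mbar_{g,n}(\bar X,b)$ is needed.

\subsection{Two divisor relations}

Let $D_i$ be the virtual boundary divisor on which the curve splits off a genus
zero part carrying the $i$-th marking and no other of the first $n$ markings.
Let $D_i^{\rm vert}$ consist of the terms in which this part is vertical.
Stabilization induces a map of cotangent lines which vanishes simply where the
marking lies on a contracted part, so that \cite{KM}
\begin{equation} \label{e:KM}
 \psi_i - \bar\psi_i = D_i, \qquad \psi_i - \hpsi_i = D_i^{\rm vert}.
\end{equation}
In genus zero, let $D_{1|2}$ be the sum of the splittings which separate the
first two markings. Then \cite{LP}
\begin{equation} \label{e:LP}
 \psi_1 + \psi_2 = D_{1|2}.
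\end{equation}
These relations come from the stack of prestable curves with classes attached
to their components. So they also hold equivariantly, and for orbifold targets
if cotangent classes are taken on coarse curves.

\subsection{Invariance for ancestors over $\bar X$}

Fix an ample line bundle $L$ on $X$ and put $\nu = (L.\ell)$. Let $L'$ be the
line bundle on $X'$ which equals $L^{-1}$ away from $Z'$. Then
$(L'.\T\beta) = -(L.\beta)$, so $L'$ is $\rho'$-ample. For stable $(g,n,b)$ and
$a = (a_1,\dots,a_n)$ with $a_i \in H^*(X)[z]$, set
\[
 \Phi^X_{g,b}(a; y) = \sum_{\rho_*\beta = b}
 \langle a_1(\hpsi),\dots,a_n(\hpsi) \rangle^X_{g,\beta}\; y^{(L.\beta)}.
\]
Define $\Phi^{X'}_{g,b}$ in the same way, using $L'$.

\begin{theorem} \label{t:key}
Let $(g,n,b)$ be stable and $n \ge 1$. Then $\Phi^X_{g,b}(a;y)$ is a rational
function of $y$, its poles in $\CC^*$ satisfy $y^\nu = \pm1$, and
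\[
 \Phi^X_{g,b}(a; 1/y') = \Phi^{X'}_{g,b}(\T a; y').
\]
\end{theorem}

The classes $\beta$ over $b$ form a coset of $\ZZ\ell$, and
$\rho'_*\T\beta = \rho_*\beta$. So, with $q^\ell = y^\nu$, the theorem says
that the generating functions of ancestors over $\bar X$ match.

\section{The master space} \label{s:2}

\subsection{Construction}

We first recall the local form of the flop. The exceptional divisor
$\PP^r \times \PP^r$ of ${\rm Bl}_Z X$ has normal bundle
$N = \mathscr{O}(-1,-1)$, and $H^1(N^{-m}) = H^1(T \otimes N^{-m}) = 0$ for all
$m \ge 1$, where $T$ is its tangent bundle. By Grauert's criterion \cite{Gr},
it has a neighbourhood biholomorphic to a neighbourhood of the zero section of
$N$. Hence $\bar X$ is, analytically near $o$, the affine quotient of
$\CC^{r+1} \times \CC^{r+1}$ by $\CC^*$ with weights $(1,-1)$. The two
geometric quotients are $X$ and $X'$, and the sections of $L^m$ are the
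functions of weight $\nu m$.

\begin{lemma} \label{l:W}
There is a smooth projective orbifold $W$ with a $\CC^*$-action and an
invariant morphism $\pi: W \to \bar X$ with the following properties.
\begin{enumerate}
\item[(i)] The fixed locus is $X \sqcup X' \sqcup \{p\}$, where $p$ lies over
$o$ and has isotropy group $\ZZ/\nu$. The complement of $p$ is the union of the
total spaces of $L$ and $L'$, scaled with weights $1$ and $-1$. Over
$\bar X \setminus \{o\}$ they form a $\PP^1$-bundle.
\item[(ii)] The divisor $X + X'$ is $\pi$-ample, and
$c_1(W) = X + X' - \pi^*K_{\bar X}$.
\item[(iii)] On effective classes $\beta$ over a given $b$, the numbers
$(X.\beta)$ and $(X'.\beta)$ are bounded below. They are nonnegative if
$b = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal{B}_m = \rho_*L^m = \rho'_*L'^{-m}$ and
$\mathcal{B} = \bigoplus_{m \in \ZZ} \mathcal{B}_m$, and consider
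\[
 \operatorname{Proj}_{\bar X}\ \bigoplus_{n \ge 0}
 \Big( \bigoplus_{|m| \le n} \mathcal{B}_m \Big),
\]
with the action given by the grading $m$. The local form shows that this
algebra is generated by its part
$\mathcal{B}_{-1} \oplus \mathcal{B}_0 \oplus \mathcal{B}_1$ with $n = 1$.

For a local section $s$ of $\mathcal{B}_1$, the chart $s \ne 0$ has coordinate
ring $\bigoplus_{m \le 0} \mathcal{B}[1/s]_m$. It is the total space of $L$
over $\{s \ne 0\} \subset X$. In the same way $\mathcal{B}_{-1}$ gives the
total space of $L'$. The section $1 \in \mathcal{B}_0$ of $\mathscr{O}(1)$ cuts
out $X + X'$, and its chart is $\operatorname{Spec}\mathcal{B}$. In the local
form this chart is $\CC^{2r+2}/(\ZZ/\nu)$, and the origin $p$ is the only point
not in the previous charts. Let $W$ be the smooth orbifold associated with this
isolated quotient singularity. This gives (i) and the ampleness in (ii).

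The formula for $c_1(W)$ holds on the $\PP^1$-bundle, whose complement has
codimension $r + 1 \ge 2$. Finally, $L$ and $L'$ are ample over $\bar X$. So
the divisors $X$ and $X'$ become nef after adding the pull-back of a
sufficiently ample class on $\bar X$. This proves (iii).
\end{proof}

If $\nu = 1$ then $W$ is a manifold. Otherwise we use Chen--Ruan cohomology and
orbifold Gromov--Witten theory \cite{AGV, Liu}, and replace $\CC^*$ by a finite
cover where necessary. No invariant of the point $p$ will be computed.

\subsection{Polynomiality}

Let $\lambda$ be the equivariant parameter. Restriction to the fixed components
gives an orthogonal decomposition
\[
 H := H^*_{\CC^*}(W)[\lambda^{-1}] = H_X \oplus H_{X'} \oplus H_p,
\]
with projections $\pr_F$ for $F = X, X', p$. Here
$H_X = H^*(X)[\lambda^{\pm1}]$, with pairing
$\int_X \alpha_1\alpha_2/(\lambda + L)$, and $H_p$ has rank $\nu$. Put
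$\eta = \sum T_\mu \otimes T^\mu \in H \otimes H$. The equivariant classes of
the two fixed divisors are
\[
 x = (\lambda + L,\, 0,\, 0), \qquad x' = (0,\, -\lambda + L',\, 0).
\]

We give a curve class $\beta$ the weight $A^{(X.\beta)} A'^{(X'.\beta)}$, and
write $\langle \cdots \rangle^W_{g,b}$ for the weighted sum of the equivariant
invariants in all classes over $b$. Let $\lambda$, $A$, $A'$ and $z$ have
degree one. By Lemma~\ref{l:W}(ii), for homogeneous insertions $a_i$ this sum
is homogeneous of degree
\begin{equation} \label{e:degree}
 g - 1 + \sum_i \deg a_i - \operatorname{vdim} \Mbar_{g,n}(X,\beta),
 \qquad \rho_*\beta = b.
\end{equation}
Let $*$ be the small quantum product on $H$ defined by vertical classes.

\begin{lemma} \label{l:poly}
For $a_i \in H[z]$ we have
\[
 \langle a_1(\hpsi),\dots,a_n(\hpsi) \rangle^W_{g,b}
 \in \QQ[\lambda^{\pm1}, A^{\pm1}, A'^{\pm1}].
\]
The product $*$ preserves $H^*_{\CC^*}(W)[A,A']$, and $x * x' = AA'$.
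\end{lemma}

\begin{proof}
We may take $a_i \in H^*_{\CC^*}(W)[z]$. Since $W$ is proper, each invariant is
then a polynomial in $\lambda$. So \eqref{e:degree} bounds
$(X.\beta) + (X'.\beta)$ from above, and by Lemma~\ref{l:W} only finitely many
$\beta$ contribute. The same reasoning applies to $*$.

We have $x \cup x' = 0$. By the divisor equation $x * x'$ is divisible by
$AA'$. It has degree two, so it is a constant multiple of $AA'$. The constant
is the number of fibres through a general point of $W$, which is one.
\end{proof}

\section{Localization} \label{s:3}

In this section coefficients are formal series in $A$, $A'$. We put
$\partial = A\,\partial/\partial A$ and $\partial' = A'\partial/\partial A'$.

\subsection{The graph sum}

Call a component of a $\CC^*$-fixed stable map $C \to W$ \emph{moving} if it is
not mapped into the fixed locus. It then covers an orbit closure. So it is
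rational and vertical, its special points lie among its two poles, and the
tangent weights at the poles are nonzero. A node between a moving and a
non-moving component therefore persists along the fixed locus of the moduli
space. By the normalization sequence, such a node contributes
$\eta/(-\psi - \psi')$ to the localization formula \cite{GP, Liu}, where
$\psi$, $\psi'$ belong to its two branches. At an orbifold node, the Chen--Ruan
pairing and the coarse cotangent classes absorb the order of the isotropy
group, as they do in the splitting axiom.

Let $(g,n,b)$ be stable. A \emph{core} of $C$ is a maximal connected union of
non-moving components which is not collapsed to a point when $C \to \bar X$ is
stabilized. That stabilization collapses all moving components. Hence the rest
of $C$ consists of vertical trees of genus zero, each with at most two points
which are markings or nodes on a core. There are three kinds. A \emph{tail} has
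one such node, a \emph{leg} has one node and one marking, and a \emph{bridge}
has two nodes. Their total contributions are
\begin{align*}
 t(z) &= \sum_\mu \Big\langle \frac{T_\mu}{-z-\psi} \Big\rangle' T^\mu, \qquad
 K(z)a = a + \sum_\mu \Big\langle a, \frac{T_\mu}{-z-\psi} \Big\rangle' T^\mu,\\
 B(z,w) &= \sum_{\mu,\mu'} \Big\langle \frac{T_\mu}{-z-\psi},
 \frac{T_{\mu'}}{-w-\psi} \Big\rangle'\, T^\mu \otimes T^{\mu'}.
\end{align*}
Here $\langle \cdots \rangle'$ is the part of $\langle \cdots \rangle^W_{0,0}$
coming from the fixed loci on which every marking with a denominator lies on a
moving component. The first term of $K$ accounts for a marking on the core
itself. At a marking on a moving component, $\psi$ is a nonzero multiple of
$\lambda$ plus a nilpotent class. Thus $t$, $K$ and $B$ are power series in $z$
and $w$. Note that $t$, $K - 1$ and $B$ vanish at $A = A' = 0$.

A core in the fixed component $F$, together with its tails, contributes
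\[
 \lla \cdots \rra^F_{g,b} = \sum_{l \ge 0} \sum_{\pi_*\beta = b}
 \frac{A^{(X.\beta)} A'^{(X'.\beta)}}{l!}
 \int_{[\Mbar_{g,n+l}(F,\beta)]^{\rm vir}}
 \frac{(\cdots)\, t(\psi_{n+1}) \cdots t(\psi_{n+l})}
 {e\big(R\Gamma(C, N_{F/W})\big)},
\]
where all insertions are restricted to $F$. Conversely, gluing trees of the
three kinds to cores of stable type gives a fixed map with exactly those cores.
Its stabilization over $\bar X$ is glued from the stabilizations of the cores.
So $\hpsi_i$ restricts to the class $\hpsi$ at the corresponding point of a
core, the tail points being forgotten.

The localization formula now expresses
$\langle a_1(\hpsi),\dots,a_n(\hpsi) \rangle^W_{g,b}$ as a sum over the
finitely many connected graphs $\Gamma$ with $n$ legs, of total genus $g$ and
total class $b$, whose vertices carry a fixed component $F_v$ and a stable
triple $(g_v,n_v,b_v)$, with $n_v$ the valence. The term of $\Gamma$ is
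$1/|\operatorname{Aut}\Gamma|$ times the contraction of
$\lla \cdots \rra^{F_v}_{g_v,b_v}$ at the vertices, $K(\psi)a_i(\hpsi)$ on the
legs and $B(\psi,\psi')$ on the edges.

\subsection{The matrix $R$}

Write $\lla \cdots \rra = \sum_F \lla \cdots \rra^F_{0,0}$. For
$h \in H[\![z]\!]$ put
\[
 \kappa(h) = \sum_\mu \lla h(\psi), T_\mu \rra\, T^\mu,
\]
and let $\tau$ be the restriction of $\kappa$ to $H$. It preserves each $H_F$.
Define an operator $U$ on $H[\![z]\!]$ by
\[
 U(a) = a \quad (a \in H), \qquad U(zh) = zU(h) + \kappa(h).
\]
These definitions make sense on power series because $\psi$ is nilpotent on
each space of maps to $F$. By \eqref{e:KM} and the splitting axiom, an
insertion $\psi h(\psi)$ at a vertex may be replaced by
$\hpsi h(\psi) + \kappa(h)$, also in the presence of a power of $\hpsi$. By
induction, $h(\psi)$ may be replaced by $(Uh)(\hpsi)$. Define
\[
 R(z)a = U(K(z)a) \quad (a \in H), \qquad E(z,w) = (U \otimes U)B.
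\]
We regard $R(z)$ as a matrix of power series. It is invertible, being the
identity at $A = A' = 0$. The graph sum now has
\begin{equation} \label{e:graph}
 R(\hpsi)a_i(\hpsi) \text{ on the legs}, \qquad
 E(\hpsi,\hpsi') \text{ on the edges}.
\end{equation}

\begin{proposition} \label{p:R}
We have
\begin{gather}
 (z+w)E(z,w) = \eta - (R(z) \otimes R(w))\,\eta, \label{e:edge} \\
 z\,\partial R + R \circ (x*) = (x + \partial\tau)R. \label{e:ode}
\end{gather}
Equation \eqref{e:ode} also holds with $\partial'$, $x'$ in place of
$\partial$, $x$.
\end{proposition}

\begin{proof}
Define $M(z)$ and $V(z,w)$ by the formulas for $K$ and $B$, with
$\langle \cdots \rangle^W_{0,0}$ in place of $\langle \cdots \rangle'$. Define
$M_0$ and $V_0$ in the same way with $\lla \cdots \rra$. The coefficients of
these series in $A$, $A'$ are rational in $z$ and $w$, and we expand them at
$z = w = 0$. Those of $M_0 = 1 - \tau/z + \cdots$ are polynomials in $1/z$.

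Use \eqref{e:LP}, the splitting axiom and the identity
$\psi/(-z-\psi) = -1 - z/(-z-\psi)$. They give
\begin{equation} \label{e:V}
 (z+w)V = \eta - (M(z) \otimes M(w))\,\eta,
\end{equation}
and the same equation for $V_0$, $M_0$. They also show that
\[
 J(h) := h(z) + \sum_\mu \lla h(\psi), T_\mu/(-z-\psi) \rra\, T^\mu
\]
satisfies $J(zh) = zJ(h) + M_0\kappa(h)$. Since $J(a) = M_0a$ for $a \in H$, we
get $J = M_0U$.

Now compute $M$ and $V$ by localization. A marking with a denominator lies
either on a moving component or on a maximal connected non-moving subcurve,
which we treat as a core. These two cases give the two terms of $J$. For $V$
both markings may also lie on the same core, which gives $V_0$. Therefore
\[
 Ma = J(Ka) = M_0Ra, \qquad V - V_0 = (J \otimes J)B = (M_0 \otimes M_0)E.
\]
Together with \eqref{e:V}, this proves \eqref{e:edge}.

The divisor equation and \eqref{e:KM} for $(g,n) = (0,3)$ give the usual
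quantum differential equation $xM - z\,\partial M = M \circ (x*)$. Substituting
$M = M_0R$, we find
\[
 M_0^{-1}(xM_0 - z\,\partial M_0) = \big(z\,\partial R + R \circ (x*)\big)R^{-1}.
\]
The left side has no positive powers of $z$ and the right side has no negative
ones. So both equal the constant term on the left, which is
$x + \partial\tau$. The argument for $x'$ is the same.
\end{proof}

Let $\Omega^F_{g,b}(a_1,\dots,a_n)$ be the part of the graph sum in which
\emph{every vertex lies on $F$}. Put $P_F(z) = R(z)^{-1}\pr_F R(z)$. It follows
from \eqref{e:graph} that
\begin{equation} \label{e:project}
 \Omega^F_{g,b}(a_1, a_2, \dots)
 = \sum_G \Omega^G_{g,b}(P_F a_1, a_2, \dots),
\end{equation}
where $G$ runs over the three fixed components.

\section{The contribution of $X$} \label{s:4}

We change variables from $A$, $A'$ to $y$, $y'$, which have degree zero, by
\begin{equation} \label{e:y}
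 A = \frac{\lambda y}{1 + yy'}, \qquad A' = \frac{-\lambda y'}{1 + yy'}.
\end{equation}
The roots of $\xi(\xi - \lambda) = AA'$ are then $A/y$ and $Ay'$. Their
difference is
\[
 \Delta = \lambda\,\frac{1 - yy'}{1 + yy'}.
\]
Differentiating \eqref{e:y} gives
\begin{equation} \label{e:dy}
 \partial\log y - 1 = \partial\log y' = \partial\log(1 + yy')
 = \frac{yy'}{1 - yy'}.
\end{equation}
We write $O(\lambda^m)$ for an expression in $\lambda$, $y$, $y'$ which
involves no power of $\lambda$ above the $m$-th. Each statement about $X$ in
this section has a counterpart for $X'$. It is obtained by exchanging primed
and unprimed symbols and changing the signs of $\lambda$ and $\Delta$.

\subsection{Legs and edges}

For $\alpha \in H^*(X)$ put $\tilde\alpha = (\alpha, \T\alpha, 0) \in H$.

\begin{lemma} \label{l:small}
There is a series $c \in \QQ[\![y,y']\!]$ such that, for all
$\alpha \in H^*(X)$,
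\[
 \pr_X R(z)\tilde\alpha = c\,\alpha + O(\lambda^{-1}).
\]
Moreover $\pr_X R(z)1 = c + O(\lambda^{-1})$ and
$(\pr_X \otimes \pr_X)E = O(1)$.
\end{lemma}

\begin{proof}
Two markings on a connected vertical curve have the same image in $\bar X$. So
the parts of $K$, $\kappa$ and $B$ which join $X$ to $X$, or $X'$ to $X$, are
given by correspondences supported on
\[
 X \times_{\bar X} X = (\text{diagonal}) \cup (Z \times Z)
 \quad\text{or}\quad
 X' \times_{\bar X} X = \text{graph closure of } f^{-1}.
\]
Each of these has dimension $2r+1$ and only one component of that dimension.
Hence such a correspondence acts as a scalar multiple of the identity,
respectively of $\T^{-1}$, plus an operator which raises cohomological degree.

It follows that $\pr_X R(z)\tilde\alpha$ is $c(z)\alpha$ plus classes of higher
degree, where the scalar $c(z)$ is independent of $\alpha$. Since $R$ is
homogeneous of degree zero, the higher classes and the positive powers of $z$
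come with negative powers of $\lambda$. This proves the first claim, with
$c = c(0)$. The unit $1$ differs from $\tilde 1$ by an element of $H_p$. Its
contribution on $X$ is supported on $Z$, so it is $O(\lambda^{-1})$.

Finally, $E$ is homogeneous of degree $\dim W - 1 = 2r + 1$. On $X \times X$
the coefficients of $B$ have cohomological degree at least $2r + 1$, by their
support, and $U$ does not lower this degree. So no positive power of $\lambda$
occurs.
\end{proof}

\subsection{Vertices}

\begin{lemma} \label{l:vertex}
There is a unit $c_1 \in \QQ[\![y,y']\!]$ such that, for stable $(g,n,b)$ and
$a_i \in H^*(X)[z]$,
\[
 \lla a_1(\hpsi),\dots,a_n(\hpsi) \rra^X_{g,b}
 = \lambda^{g-1}\big(c_1^{2g-2+n}\,\Phi^X_{g,b}(a;y) + O(\lambda^{-1})\big).
\]
The only eigenvalue of $x + \partial\tau$ on $H_X$ is $A/y$.
\end{lemma}

\begin{proof}
We restrict $t$ and $\tau$ to $X$. For a scalar $u$ vanishing at $A = A' = 0$,
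put
\[
 t^u(z) = z + \big[e^{u/z}(t(z) - z)\big]_+ ,
\]
where $[\ ]_+$ discards negative powers of $z$. Then
$dt^u/du = [t^u/z]_+ - 1$. The classes $\hpsi_i$ and the twisting class are
pulled back when a tail point is forgotten. So, by the string equation,
replacing $t$ by $t^u$ leaves the vertex unchanged and replaces $\tau$ by
$\tau - u$.

If $\sum t_j z^j$ is the $H^0$-part of $t$, the $H^0$-part of $t^u(0)$ is
$\sum t_j u^j/j! - u$. By successive approximation there is a unique $u$ which
makes it zero. For this $u$ the series $t^u$ is homogeneous of degree one, like
$t$, and so
\[
 t^u(z) = \gamma z + (1 - \gamma)\delta + O(\lambda^{-1})
\]
with $\gamma \in \QQ[\![y,y']\!]$ and $\delta \in H^2(X)[\![y,y']\!]$, both
vanishing at the origin. The inverse Euler class in the vertex is
$\lambda^{g-1-(L.\beta)}(1 + O(\lambda^{-1}))$. The dilaton and divisor
equations therefore give the leading term of the vertex as
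\begin{equation} \label{e:leading}
 \lambda^{g-1}(1 - \gamma)^{2-2g-n} \sum_{\rho_*\beta = b}
 (A/\lambda)^{(L.\beta)}\, e^{(\delta.\beta)}\,
 \langle a_1(\hpsi),\dots,a_n(\hpsi) \rangle^X_{g,\beta}.
\end{equation}

It remains to find $\delta$. Compute $\tau - u$ using $t^u$. Nonconstant
vertical curves lie in $Z$, so their contribution raises degree and has image
in degree at least $r + 1 \ge 2$. Constant maps contribute the cup product with
\[
 \sum_{l \ge 1} \frac{1}{l!} \int_{\Mbar_{0,l+2}}
 t^u(\psi_3) \cdots t^u(\psi_{l+2})
 = \sum_{l \ge 1} \gamma^{l-1}(1 - \gamma)\delta + \cdots = \delta + \cdots,
\]
where the dots are classes of degree at least two. Indeed
$\dim \Mbar_{0,l+2} = l - 1$, so some factor carries no $\psi$, and the product
of $l - 1$ distinct cotangent classes has integral $(l-1)!$. Thus $\tau - u$
raises degree, and $\tau(1) = u + \delta + \cdots$.

A tail with $(X.\beta) \ne (X'.\beta)$ lies over $o$, so its contribution to
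$t$ is supported on $Z$. Hence $u$ and $\delta$ depend on $A$, $A'$ only
through $AA'$, and $v := \partial(u + \delta) = \partial'(u + \delta)$. Setting
$z = 0$ in \eqref{e:ode} and using $x * x' = AA'$, we get
\begin{equation} \label{e:product}
 (x + \partial\tau)(x' + \partial'\tau) = AA'.
\end{equation}
On $X$ this says that $(\lambda + L + v)v = AA'$ modulo classes of degree at
least two. The $H^0$-part shows that $\lambda + \partial u$ is the root of
$\xi(\xi - \lambda) = AA'$ which equals $\lambda$ at the origin, namely $A/y$.
This is the claim about the eigenvalue. The $H^2$-part then reads
$\Delta\,\partial\delta = Ay'L$. By \eqref{e:dy} we obtain
$\delta = L\log(1 + yy')$. Therefore
$(A/\lambda)^{(L.\beta)} e^{(\delta.\beta)} = y^{(L.\beta)}$, and
\eqref{e:leading} proves the lemma with $c_1 = (1 - \gamma)^{-1}$.
\end{proof}

\begin{lemma} \label{l:spectrum}
Let $m = \dim H^*(X)$. The operator $x*$ preserves the images of $P_X(0)$,
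$P_{X'}(0)$ and $P_p(0)$. The characteristic polynomials of $A^{-1}x*$ on them
are
\[
 (\xi - 1/y)^m, \qquad (\xi - y')^m, \qquad \chi(\xi),
\]
where $\chi \in \QQ[\xi]$ has degree $\nu$.
\end{lemma}

\begin{proof}
By \eqref{e:ode}, $R(0)$ conjugates $x*$ to $x + \partial\tau$, which preserves
each $H_F$. Its eigenvalue on $H_X$ is $A/y$. By symmetry the eigenvalue of
$x' + \partial'\tau$ on $H_{X'}$ is $A'/y'$, so by \eqref{e:product} that of
$x + \partial\tau$ is $Ay'$.

By Lemma~\ref{l:poly}, the characteristic polynomial of $x*$ on $H$ is a
homogeneous polynomial in $\xi, \lambda, A, A'$. So is its quotient by
$(\xi^2 - \lambda\xi - AA')^m$, which is the characteristic polynomial on
$H_p$. On $H_p$ the operator $x + \partial\tau = \partial\tau$ is divisible by
$A$. Hence the coefficient of $\xi^{\nu-j}$ in the quotient has degree $j$ and
is divisible by $A^j$. It is therefore a constant multiple of $A^j$.
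\end{proof}

\subsection{The sum over graphs}

\begin{proposition} \label{p:block}
Let $a_1,\dots,a_n \in H^*(X)[z]$ be homogeneous, of total degree
$\operatorname{vdim}\Mbar_{g,n}(X,\beta)$, where $\rho_*\beta = b$. Then
\[
 \Omega^X_{g,b}(\tilde a) = \Delta^{g-1}\,\Phi^X_{g,b}(a; y), \qquad
 \Omega^{X'}_{g,b}(\tilde a) = (-\Delta)^{g-1}\,\Phi^{X'}_{g,b}(\T a; y').
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first formula. A graph with $j$ edges has
$\sum_v (g_v - 1) = g - 1 - j$. If all its vertices lie on $X$, it contributes
$O(\lambda^{g-1-j})$, by Lemmas~\ref{l:small} and \ref{l:vertex}. But by
\eqref{e:degree} each contribution is $\lambda^{g-1}$ times a series in $y$,
$y'$. So only the leading term of the graph without edges survives, and
\[
 \Omega^X_{g,b}(\tilde a)
 = (\lambda c_1^2)^{g-1} (c\,c_1)^n\, \Phi^X_{g,b}(a;y).
\]
This remains true if an insertion $\tilde 1$ is replaced by $1$.

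To find the constants, let $\theta = (pt, pt, 0)$ be the class of a general
fibre of $\pi$. We evaluate the pairing $(P_X(0)\theta, 1)$ in three ways.
First, by \eqref{e:project} it equals
$\Omega^X_{0,0}(\theta,1,1) = c^3c_1/\lambda$. Second, $R(0)$ is an isometry by
\eqref{e:edge}, so it equals $(\pr_X R(0)\theta, R(0)1) = c^2/\lambda$.

For the third way, note that vertical curves meeting a general fibre have
$(X.\beta) = (X'.\beta)$. The divisor equation gives
$(x - x') * \theta = \lambda\theta$. Multiplying by $x$, we get
$(x - A/y) * (x - Ay') * \theta = 0$. By Lemma~\ref{l:spectrum},
$P_X(0)\theta = \Delta^{-1}(x - Ay') * \theta$. Since $(\theta, x) = 1$ and
$(\theta, 1) = 0$, the pairing equals $1/\Delta$.

Comparing the three values gives $c\,c_1 = 1$ and $\lambda c_1^2 = \Delta$.
\end{proof}

\section{Analytic continuation} \label{s:5}

\subsection{Exchanging the roots}

Let $\R$ be the ring obtained from $\QQ[\lambda,y,y']$ by inverting
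\[
 \lambda, \quad y, \quad y', \quad 1 + yy', \quad 1 - yy', \quad
 \chi(1/y), \quad \chi(y').
\]
We view it inside the fraction field of $\QQ[\lambda^{\pm1}][\![y,y']\!]$. It
contains $A$, $A'$ and $\Delta$ as units, and $\partial$ preserves it by
\eqref{e:dy}. The involution
\[
 \sigma: (\lambda, y, y') \longmapsto (\lambda,\, 1/y',\, 1/y)
\]
of $\R$ fixes $A$ and $A'$, so it commutes with $\partial$. It exchanges the
roots $A/y$ and $Ay'$, so $\sigma\Delta = -\Delta$. Let $\sigma$ act on
$H \otimes_{\QQ[\lambda^{\pm1}]} \R$ through $\R$, and on the set
$\{X, X', p\}$ by exchanging $X$ and $X'$.

\begin{lemma} \label{l:P}
The matrix $P_F(z)$ has entries in $\R[\![z]\!]$, and
$\sigma P_F = P_{\sigma F}$.
\end{lemma}

\begin{proof}
Write $P_F = \sum P_j z^j$. The three polynomials of Lemma~\ref{l:spectrum}
have pairwise resultants which are units in $\R$. So the spectral projector
$P_0$ is defined over $\R$. For the same reason, the commutator with $x*$ is
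invertible over $\R$ on the off-diagonal blocks of the decomposition given by
$P_0$ and $1 - P_0$. Since $\sigma$ fixes $x*$, exchanges the first two
polynomials and fixes the third, $\sigma P_F(0) = P_{\sigma F}(0)$.

We have $P_F^2 = P_F$. Since $x + \partial\tau$ commutes with $\pr_F$,
\eqref{e:ode} gives $z\,\partial P_F = [x*, P_F]$. Thus, for $j \ge 1$,
\[
 [x*, P_j] = \partial P_{j-1}, \qquad
 P_j - P_0P_j - P_jP_0 = \sum_{0 < i < j} P_iP_{j-i}.
\]
The first equation determines the off-diagonal blocks of $P_j$, and the second
determines the diagonal ones. This recursion is defined over $\R$ and commutes
with $\sigma$.
\end{proof}

\begin{proposition} \label{p:sigma}
Let $(g,n,b)$ be stable, with $n \ge 1$, and let
$a_1,\dots,a_n \in (H \otimes \R)[\![z]\!]$. Then $\Omega^F_{g,b}(a) \in \R$
and
\[
 \sigma\big(\Omega^F_{g,b}(a)\big) = \Omega^{\sigma F}_{g,b}(\sigma a).
\]
\end{proposition}

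\begin{proof}
Only finitely many powers of $z$ matter, because the classes $\hpsi_i$ are
nilpotent. We use induction on the degree of $b$ with respect to an ample
class, and then on $2g - 2 + n$.

In the graph sum, contract every edge whose two ends lie on the same fixed
component, and collect terms according to the resulting graph. This gives
\begin{equation} \label{e:induction}
 \langle a_1(\hpsi),\dots,a_n(\hpsi) \rangle^W_{g,b}
 = \sum_F \Omega^F_{g,b}(a)
 + (\text{graphs with at least two vertices}).
\end{equation}
The new graphs have the forms $\Omega^{F_v}_{g_v,b_v}$ at their vertices, and
every edge joins different components $F \ne G$. For such an edge
$(\pr_F \otimes \pr_G)\eta = 0$. The matrix $R$ is already built into the forms
$\Omega$, so by \eqref{e:edge} the edge carries the power series
\[
 (R(z)^{-1}\pr_F \otimes R(w)^{-1}\pr_G)\,E
 = -\frac{(P_F(z) \otimes P_G(w))\,\eta}{z + w}.
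\]
By Lemma~\ref{l:P} its coefficients lie in $\R$, and $\sigma$ takes it to the
series for $(\sigma F, \sigma G)$.

In a graph with at least two vertices, every vertex precedes $(g,n,b)$ in the
induction. Indeed, if one vertex carries all of $b$, the others have
$2g_v - 2 + n_v > 0$. So the last term of \eqref{e:induction} takes values in
$\R$ and commutes with $\sigma$. The left side does too, by
Lemma~\ref{l:poly}. Hence so does $\sum_F \Omega^F_{g,b}$. Now
\eqref{e:project} and Lemma~\ref{l:P} give the claim for each $F$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{t:key}]
We may assume that the $a_i$ are homogeneous and that their total degree is the
virtual dimension, since otherwise both series vanish. By
Propositions~\ref{p:block} and \ref{p:sigma}, the series $\Phi^X_{g,b}(a;y)$
lies in $\R$, and $\sigma$ takes it to $\Phi^{X'}_{g,b}(\T a; y')$. It does not
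involve $\lambda$ or $y'$. So it is a rational function of $y$, and the
functional equation holds.

Its poles in $\CC^*$ are among the at most $\nu$ zeros of $\chi(1/y)$. It is a
monomial times a function of $y^\nu$, so the set of these poles is stable under
the $\nu$-th roots of unity. Hence there is a single number $\varepsilon$,
independent of $g$, $b$ and $a$, such that all these poles satisfy
$y^\nu = \varepsilon$.

To see that $\varepsilon = \pm1$, let $h$ be the hyperplane class of $Z$ and
put
\[
 \mathscr{G}(q) = \sum_{d \ge 1} \langle h, h^r, h^r \rangle_{0,d\ell}\, q^d
 = q + \cdots.
\]
This series depends only on $Z$ and its normal bundle, so it is the same for
$X'$. What we have proved, applied to $g = 0$, $b = 0$ and $a = (L, L^r, L^r)$,
shows that $\mathscr{G}$ is rational and that
$\mathscr{G}(1/q) = C_0 + C_1\mathscr{G}(q)$ for some constants $C_0$, $C_1$.
So $\mathscr{G}$ is regular at $0$ and $\infty$. Being nonconstant, it has a
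pole, which must be $\varepsilon$. Then $1/\varepsilon$ is also a pole, and
$\varepsilon = 1/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:main-2}]
Matching is preserved by sums and products. The coefficients of
$\log\mathscr{A}_X$ are multiples of series of the form in
Theorem~\ref{t:main-2}, with all $k_i = 0$. So it suffices to prove that
theorem. We take the classes $\hpsi_i$ with respect to all $n$ markings.

If $n = 0$ then $g \ge 2$. The dilaton equation, \eqref{e:KM} and the string
equation give
$(2g-2)\langle\ \rangle_{g,\beta} = \langle \hpsi \rangle_{g,\beta}$, and
Theorem~\ref{t:key} applies. Assume from now on that $n \ge 1$.

Since $H_*(Z) \to H_*(X)$ is injective, $\alpha_i.Z = 0$ means that
$\alpha_i|_Z = 0$. Then also $\T\alpha_i|_{Z'} = 0$, because $\T$ is an
isometry and $\T^{-1}$ takes cycles on $Z'$ to classes supported on $Z$. On
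$D_i^{\rm vert}$ the $i$-th marking lies on a nonconstant vertical curve, so it
maps to $Z$. By \eqref{e:KM} we may therefore replace every $\psi_i^{k_i}$ by
$\hpsi_i^{k_i}$, both on $X$ and on $X'$.

It remains to show that series with arbitrary powers of the $\hpsi_i$ and
$\bar\psi_i$, and arbitrary classes $\alpha_i$, match. We use induction on the
total power of the $\bar\psi_i$. When it is zero, this is Theorem~\ref{t:key}.
Otherwise we substitute
\[
 \bar\psi_i = \hpsi_i - (D_i - D_i^{\rm vert})
\]
for one factor, where $D_i$ is taken with respect to the first $m$ markings.
The divisor $D_i - D_i^{\rm vert}$ consists of those splittings in $D_i$ whose
genus zero side has stable type. The genus $g$ side also has stable type. So
each $\hpsi_j$ restricts to the class $\hpsi_j$ of its own side. The ancestors
restrict to those of the genus $g$ side, with the node in place of the $i$-th
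marking. By the splitting axiom, the boundary term is a finite sum of products
of two series of the same kind with fewer ancestors, having $T_\mu$ and $T^\mu$
at the node. The isometry $\T$ takes dual bases of $H^*(X)$ to dual bases of
$H^*(X')$, so the same formula holds on $X'$. This completes the induction.
\end{proof}

\begin{remark}
The proof shows that only one of $\pm1$ occurs as a pole, namely the pole of
$\mathscr{G}$. The multiple cover formula
$\mathscr{G}(q) = q/(1 - (-1)^{r+1}q)$ of \cite[\S3]{LLW}, which we have not
used, identifies it as $(-1)^{r+1}$.
\end{remark}

\end{document}
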